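\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\dbar}{\bar\partial}
\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Infinite dimensional Bergman spaces]{A short proof of a criterion for the infinite dimensionality of the Bergman space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorem of Gallagher, Harz and Herbort that a pseudoconvex domain which differs from its core has an infinite dimensional Bergman space. It rests on H\"ormander's estimate for smooth weights and on the sub-mean value inequality; Lelong numbers and Skoda's integrability theorem are not used.
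\end{abstract}
\maketitle

\section{Introduction}

For a domain $\Omega\subset\C^n$, $n\ge1$, write $\mathcal{O}(\Omega)$ for the holomorphic functions on $\Omega$ and
$$A^2(\Omega)=\Big\{h\in\mathcal{O}(\Omega):\int_\Omega|h|^2\,dV<\infty\Big\}$$
for its Bergman space, $V$ being Lebesgue measure. This note is concerned with a sufficient condition for $\dim A^2(\Omega)=\infty$.

Wiegerinck \cite{Wie84} showed that the dimension is $0$ or $\infty$ when $n=1$, and that every positive integer occurs for non-pseudoconvex domains in $\C^2$. Pseudoconvex domains with non-trivial, finite dimensional Bergman space were recently constructed by Yuan \cite{Yuan26}. In the positive direction, the method of Chen and Zhang \cite{CZ02} gives infinite dimension for pseudoconvex domains which carry a bounded, continuous, strictly plurisubharmonic function. Gallagher, Harz and Herbort \cite{GHH17} allowed the function to have weak singularities and required strictness only near one point.

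To state their result, call $\varphi$ strictly plurisubharmonic near a point if $\varphi-c|z|^2$ is plurisubharmonic near that point for some $c>0$. Let $\mathcal{PSH}'(\Omega)$ consist of the plurisubharmonic functions $\varphi\not\equiv-\infty$ on $\Omega$ all of whose Lelong numbers vanish. The core $\mathfrak{c}'(\Omega)$ is the set of points of $\Omega$ near which no member of $\mathcal{PSH}'(\Omega)$ that is bounded from above is strictly plurisubharmonic.

\begin{theorem}[{\cite[Theorem 1]{GHH17}}]\label{T:main}
If $\Omega\subset\C^n$ is a pseudoconvex domain and $\mathfrak{c}'(\Omega)\ne\Omega$, then $\dim A^2(\Omega)=\infty$.
\end{theorem}

The proof in \cite{GHH17} follows the method of H\"ormander \cite{Hor65} and Bombieri \cite{Bom70}: a cut-off function is corrected to a holomorphic one, using as weight a large multiple $K\varphi$ plus logarithmic poles. For smooth $\varphi$ this is quick; see Chen and Wu \cite[Proposition 3.3]{CW26} for a recent version with one regularized pole and monomial data, a scheme which we also follow. The difficulty of Theorem \ref{T:main} lies in the singularities of $\varphi$, since the data must be square integrable against $e^{-K\varphi}$. In \cite{GHH17} this is settled by Skoda's theorem \cite[Proposition 7.1]{Sko72} that $e^{-K\varphi}$ is locally integrable where the Lelong numbers vanish. That proof also needs a variant of H\"ormander's theorem for singular weights with degenerate Levi form, which is obtained by modifying H\"ormander's argument.

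Our purpose is to dispense with both tools. We simply cut the data off where $\varphi$ is small, so that the size of $e^{-K\varphi}$ never has to be estimated. The resulting error lives on a sublevel set of $\varphi$, and the sub-mean value inequality shows that this set is negligible at the pole. Only smooth data and smooth, strictly plurisubharmonic weights enter the $\dbar$-equation. As Lelong numbers play no role, we prove the following statement, which contains Theorem \ref{T:main}.

\begin{theorem}\label{T:jets}
Let $\Omega\subset\C^n$ be a pseudoconvex domain and let $\varphi$ be plurisubharmonic and bounded from above on $\Omega$. Suppose that $\varphi$ is strictly plurisubharmonic near $a\in\Omega$ and that $\varphi(a)>-\infty$. Then for every multi-index $\alpha$ there is an $h\in A^2(\Omega)$ with
$$h(z)=(z-a)^\alpha+O\big(|z-a|^{|\alpha|+1}\big)\qquad\text{as }z\to a.$$
\end{theorem}

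The example in Section \ref{S:example} shows that Theorem \ref{T:jets} cannot be reduced to the case of a locally bounded $\varphi$ by a better choice of the function or of the point.

\section{Proofs}

\subsection*{Proof of Theorem \ref{T:jets}}

For a smooth real function $\Phi$, let $L_\Phi(\xi)=\sum_{j,k}\Phi_{z_j\bar z_k}\xi_j\bar\xi_k$ be its Levi form. If $L_\Phi$ is positive definite, the corresponding length of a form $v=\sum_j v_j\,d\bar z_j$ is
$$|v|_\Phi=\max\Big\{\Big|\sum\nolimits_j v_j\bar\xi_j\Big|:L_\Phi(\xi)\le1\Big\}.$$
We use H\"ormander's estimate \cite{Hor65} in its standard formulation in terms of this length, see \cite[Th\'eor\`eme 4.1]{Dem82}, applied to the equation $\dbar u=\dbar g$ with $h=g-u$.

\begin{theorem}\label{T:Hormander}
Let $\Phi$ be a smooth, strictly plurisubharmonic function on a pseudoconvex open set $D\subset\C^n$. For every $g\in\mathcal{C}^\infty_c(D)$ there is an $h\in\mathcal{O}(D)$ with
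$$\int_D|h-g|^2e^{-\Phi}\,dV\le\int_D|\dbar g|_\Phi^2\,e^{-\Phi}\,dV.$$
\end{theorem}

The only other ingredient is the following elementary fact.

\begin{lemma}\label{L:thin}
Let $\varphi$ be subharmonic near $0\in\C^n$ with $\varphi(0)>-\infty$, and let $S=\{\varphi<\varphi(0)-1\}$. Then $\int_{S\cap B}|z|^{-2n}\,dV<\infty$ for every sufficiently small ball $B$ centred at $0$.
\end{lemma}

\begin{proof}
Let $B_t=\{|z|\le t\}$ and, for small $t>0$, let $M(t)=\max_{B_t}\varphi\ge\varphi(0)$. Take a point of $B_t$ at which $\varphi=M(t)$, and let $Q$ be the closed ball of radius $2t$ about it, so that $B_t\subset Q\subset B_{3t}$. The function $M(3t)-\varphi$ is non-negative on $Q$ and exceeds $1$ on $S$. By the sub-mean value inequality on $Q$,
$$V(S\cap B_t)\le\int_Q\big(M(3t)-\varphi\big)\,dV\le V(B_{2t})\big(M(3t)-M(t)\big).$$
Hence the integral of $|z|^{-2n}$ over $S\cap(B_t\setminus B_{t/3})$ is at most $V(B_6)\big(M(3t)-M(t)\big)$. The sum of these bounds over $t=r,\,r/3,\,r/9,\dots$ telescopes and is at most $V(B_6)\big(M(3r)-\varphi(0)\big)$.
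\end{proof}

\begin{proof}[Proof of Theorem \ref{T:jets}]
We may assume that $a=0$ and $\varphi(0)=2$. Put $m=|\alpha|$. Let $B\Subset\Omega$ be an open ball as in Lemma \ref{L:thin}, of radius less than $1$, such that $\varphi-c|z|^2$ is plurisubharmonic near $\bar B$ for some $c>0$. Fix $\chi\in\mathcal{C}^\infty_c(B)$ with $0\le\chi\le1$ and $\chi=1$ on a ball $B'$ centred at $0$. By the lemma,
\begin{equation}\label{E:thin}
\int_E|z|^{-2n}\,dV<\infty,\qquad\text{where }E=\{z\in B:\varphi(z)<1\text{ or }\chi(z)<1\}.
\end{equation}
For small $\e>0$, let $\varphi_\e$ be the usual regularization of $\varphi$ by convolution, defined on the pseudoconvex open set $\Omega_\e=\{z:\dist(z,\C^n\setminus\Omega)>\e\}$. It is smooth and plurisubharmonic, $\varphi\le\varphi_\e\le\sup_\Omega\varphi$, and $\varphi_\e\to\varphi$ pointwise as $\e\to0$. Moreover, $L_{\varphi_\e}(\xi)\ge c|\xi|^2$ on $B$.

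\medskip

Choose a smooth $\rho\colon\mathbb{R}\to[0,1]$ with $\rho=0$ on $(-\infty,0]$ and $\rho=1$ on $[1,\infty)$. Our cut-off function and weight are
$$w_\e=\chi\cdot\rho(\varphi_\e),\qquad
\Phi_\e=K\varphi_\e+e^{\varphi_\e}+(n+m)\,\chi\log(|z|^2+\e)+\e|z|^2.$$
The function $\chi\log(|z|^2+\e)$ is supported in $B$, is plurisubharmonic on $B'$, and has second derivatives bounded independently of $\e$ outside $B'$. So we can fix $K>0$, independent of $\e$, such that $\Phi_\e$ is strictly plurisubharmonic on $\Omega_\e$ and
\begin{equation}\label{E:Levi}
L_{\Phi_\e}(\xi)\ge|\xi|^2+e^{\varphi_\e}|\partial\varphi_\e(\xi)|^2\qquad\text{on }B.
\end{equation}

Consider a point $z$ at which $\dbar w_\e\ne0$. There $0<w_\e<1$, so $z\in E$ and $\varphi_\e(z)>0$. The latter inequality has two consequences at $z$. First, \eqref{E:Levi} gives $|\dbar\varphi_\e|_{\Phi_\e}\le1$, and thus
$$|\dbar w_\e|_{\Phi_\e}\le C:=\max|\dbar\chi|+\max|\rho'|.$$
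Second, $e^{-\Phi_\e}\le|z|^{-2(n+m)}$, since also $|z|<1$. Theorem \ref{T:Hormander} with $g=z^\alpha w_\e$ therefore yields $h_\e\in\mathcal{O}(\Omega_\e)$ such that
\begin{equation}\label{E:estimate}
\int_{\Omega_\e}|h_\e-z^\alpha w_\e|^2e^{-\Phi_\e}\,dV\le C^2\int_E|z|^{-2n}\,dV<\infty.
\end{equation}

\medskip

The term $K\varphi_\e+e^{\varphi_\e}$ is bounded from above uniformly in $\e$. By \eqref{E:estimate}, the $h_\e$ are then bounded in $L^2$ on each compact subset of $\Omega$ as $\e\to0$, and a sequence of them converges locally uniformly to some $h\in\mathcal{O}(\Omega)$. With $w=\lim_{\e\to0}w_\e$, Fatou's lemma gives
$$\int_\Omega|h-z^\alpha w|^2\,|z|^{-2(n+m)\chi}\,dV<\infty.$$
The last factor is at least $1$, and $w$ is bounded with compact support, so $h\in A^2(\Omega)$. Since $w=1$ on $B\setminus E$ and $0\le w\le1$, the same estimate and \eqref{E:thin} show that
$$\int_{B'}|h-z^\alpha|^2\,|z|^{-2(n+m)}\,dV<\infty.$$
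As $\int_0^1t^{2d-2m-1}\,dt=\infty$ for $d\le m$, the Taylor series of $h-z^\alpha$ at $0$ has no term of degree $d\le m$.
\end{proof}

\subsection*{Proof of Theorem \ref{T:main}}
By hypothesis, some plurisubharmonic $\varphi\not\equiv-\infty$ is bounded from above on $\Omega$ and strictly plurisubharmonic on a ball. Being finite almost everywhere, it is finite at some point $a$ of that ball. Theorem \ref{T:jets} provides, for each $m\ge0$, a function in $A^2(\Omega)$ whose order of vanishing at $a$ is exactly $m$. These functions are linearly independent. \qed

\begin{remark}
(a) The two devices which replace Skoda's theorem are classical. Lemma \ref{L:thin} is a weak form of the necessity part of Wiener's criterion for thinness, see \cite[Chapter 7]{AG01}. Composing a cut-off with a plurisubharmonic function, and absorbing its derivative by a convex function of the latter in the weight, is familiar from work on the Bergman metric such as \cite{Chen99,Her99}, where it is applied to the Green function. Cut-offs vanishing near the poles of a subharmonic function also occur in removable singularity theorems, see \cite[Section 1.3]{Chen26}. What is contributed here is the observation that, combined, these devices make the integrability of $e^{-K\varphi}$ unnecessary.

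(b) That integrability is in fact a by-product near $a$. Take $\alpha=0$ and keep the factor $e^{-K\varphi_\e}$ when passing to the limit in \eqref{E:estimate}. Since $w=0$ where $\varphi\le0$, one obtains $\int_\Omega|h|^2e^{-K\varphi}\,dV<\infty$ with $h(a)=1$, and $K$ may be taken arbitrarily large.

(c) The gain lies in the proof rather than in the statement: Theorem \ref{T:jets} can also be derived with Skoda's theorem, because the Lelong number vanishes at points where $\varphi$ is finite. The argument of \cite{GHH17} moreover prescribes values at points where $\varphi=-\infty$ and the Lelong number is zero. Such points are not needed for Theorem \ref{T:main} and are not treated here.
\end{remark}

\section{An example}\label{S:example}

The following domain is a variant of one in \cite[Section 2]{GHH17}, with a dense family of complex lines in place of a single line.

\begin{example}
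Let $(q_j)$ be a dense sequence in $\C$, and choose $c_j>0$ such that $\sum_jc_j\log(2+|q_j|)<\infty$. Then
$$\varphi(z)=|z|^2+\sum_jc_j\log|z_1-q_j|$$
is strictly plurisubharmonic on $\C^2$ and $\varphi\not\equiv-\infty$. Let $\Omega$ be a component of the non-empty open set $\{\varphi<0\}$. It is pseudoconvex, and $\dim A^2(\Omega)=\infty$ by Theorem \ref{T:jets}.

Now let $\psi$ be any plurisubharmonic function on $\Omega$ which is bounded from above and strictly plurisubharmonic on some ball $U\subset\Omega$. Each line $\{q_j\}\times\C$ that meets $U$ lies in $\Omega$, and $\psi$ is constant on it by Liouville's theorem. Strict plurisubharmonicity on $U$ forces this constant to be $-\infty$. Thus $\psi=-\infty$ on a dense subset of $U$, however $\psi$ and $U$ are chosen.
\end{example}

\end{document}
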